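\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathcal{Q}}

\newcounter{remark}
\newenvironment{remark}
{\begin{quote}\refstepcounter{remark}\textsc{Remark} \arabic{remark}:}
{\end{quote}}

\newenvironment{proof}{\medskip\noindent\textbf{Proof:} }{\hspace*{\fill}
$\blacksquare$\par\medskip}

\begin{document}

\title{Bi-capacities:\\ A Short Proof of the Recursive Characterization\\
of the Interaction Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bi-capacities and bi-cooperative games assign a value to each way of dividing
a set of players into defenders, defeaters and neutral players. Grabisch and
Labreuche characterized their interaction index by three initial formulas and
two recursion formulas. We give a short proof of both directions of this
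theorem. The two recursions turn out to be one identity, the expansion of a
product of binomials, and this identity holds before any average is taken.
The proof therefore involves no alternating sum and no computation with the
Shapley weights. Two similar expansions give the M\"obius function of the
underlying lattice and the expression of interaction in terms of the M\"obius
transform.
\end{abstract}

\section{Introduction}
In a cooperative game, the Shapley value \cite{sha53} measures what a single
player contributes, and the interaction index measures what a group
contributes beyond its proper subgroups. Grabisch and Roubens \cite{grro99}
made the second idea precise by a recursion: merge the group into one player,
take the value of this player, and subtract the interactions of the proper
subgroups, each computed while the rest of the group is absent.

When a player may also act \emph{against} a coalition, or when a criterion is
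scored on a bipolar scale, there are three levels of participation instead of
two. The corresponding models are the bi-cooperative games of Bilbao
\cite{bil00} and the bi-capacities of Grabisch and Labreuche \cite{grla05}.
Interaction is then attached to a pair $(S,T)$ of disjoint groups, and there
is one recursion for $S$ and another for $T$. Theorem~4 of \cite{grla05} states
that these recursions, started from the indices with $|S|,|T|\leq 1$,
characterize an explicit average of derivatives of the game.

\medskip

The proof in \cite{grla05} is a double induction on $|S|$ and $|T|$. It inserts
the explicit formula into the first recursion, exchanges two summations and
evaluates the resulting alternating sums. A parallel computation is outlined
for the second recursion, and the ``if'' direction is left to the reader.
Ridaoui \emph{et al.} \cite{rigrla18} also use induction and alternating sums
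to solve a related recursion for multichoice games. For other work on this
index we refer to the report \cite{lagr03}, to the extension to lattices in
\cite{grla07}, and to the alternative axiomatizations of Lange and Grabisch
\cite{lagr11}. Our comparison of proofs is with \cite{grla05} and
\cite{rigrla18}.

Our aim is to remove these computations. All the terms of a recursion average
over the same outside players, with the same weights. So the average can be
dropped, and what remains is the expansion of
$\prod_i(\text{old level}+\text{increment})$. This shows that the explicit
formula satisfies both recursions, and the converse holds because a recursion
has at most one solution.

The tools are classical. The expansion is Newton's formula relating shifts and
differences, which is a form of M\"obius inversion on subsets. Marichal and
Mathonet \cite{mama11} use shift and difference operators in this way for
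interaction on the unit cube, and the link between interaction and the values
of merged groups appears in \cite{makofu07,rigrla18}. What we add is the
term-by-term identification of both recursions of \cite{grla05} with this one
expansion.

\medskip

After the definitions (Section~\ref{sec:prel}), we write down the expansion
(Section~\ref{sec:der}) and prove the theorem (Section~\ref{sec:int}).
Section~\ref{sec:mob}, which is not needed for the theorem, recovers in the
same way the two main formulas of \cite{grla05} on the M\"obius transform. No
result of \cite{grla05} is used, and we quote its statements by their numbers
in the arXiv version.

In what follows, $N$ is a finite set of players, which is allowed to vary. We
write $i$ for $\{i\}$, and $n,s,t,k,r$ for the sizes of $N,S,T,K,R$.

\section{Preliminaries}
\label{sec:prel}
Let $\Q(N)$ be the set of pairs $(A,B)$ of disjoint subsets of $N$. We identify
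$(A,B)$ with the vector of \emph{levels} $x\in\{-1,0,1\}^N$ equal to $1$ on $A$
(defenders), to $-1$ on $B$ (defeaters), and to $0$ elsewhere. By a
\emph{game} on $N$ we mean any function $v:\Q(N)\longrightarrow\mathbb{R}$.
Bi-cooperative games satisfy in addition $v(\emptyset,\emptyset)=0$ (see
Remark~\ref{rem:norm}), and bi-capacities are the bi-cooperative games which
are nondecreasing in $x$.

The \emph{left} and \emph{right derivatives} of $v$ are
\begin{align*}
\Delta_{i,\emptyset}v(A,B)&:=v(A\cup i,B)-v(A,B), && i\notin A\cup B,\\
\Delta_{\emptyset,j}v(A,B)&:=v(A,B\setminus j)-v(A,B), && j\in B.
\end{align*}
For $(S,T)\in\Q(N)$, the derivative $\Delta_{S,T}$ is the composition of the
$\Delta_{i,\emptyset}$, $i\in S$, and the $\Delta_{\emptyset,j}$, $j\in T$. It
is defined at the points $(A,B)\in\Q(N\setminus S)$ such that $B\supseteq T$.

Let $\emptyset\neq K\subseteq N$. The \emph{reduced game} $v_{[K]}$ has the
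players of $N\setminus K$ and one new player $[K]$. It is evaluated by giving
the level of $[K]$ to every member of $K$ and then applying $v$. The two
\emph{restricted games} have the players of $N\setminus K$, and are given by
\[
v_0^{N\setminus K}(A,B):=v(A,B),\qquad
v_-^{N\setminus K}(A,B):=v(A,B\cup K).
\]

\section{Derivatives of bi-capacities}
\label{sec:der}
For a player $i$ and a level $a$, let $E_i^av$ be the game on $N\setminus i$
obtained from $v$ by fixing $x_i=a$. A game with no player is just a number.
We put
\[
D_i^a:=E_i^a-E_i^{a-1},\qquad a\in\{0,1\}.
\]
These operators are linear. Those of different players commute, since
variables can be fixed in any order, and every product below has at most one
factor per player. We write $E_K^a:=\prod_{i\in K}E_i^a$ and
$D_K^a:=\prod_{i\in K}D_i^a$, an empty product being the identity. The
definitions of Section~\ref{sec:prel} now read
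\begin{gather}
\Delta_{S,T}v(A,B)=(D^1_SD^0_Tv)(A,B\setminus T),\label{eq:der}\\
v_0^{N\setminus K}=E^0_Kv,\qquad v_-^{N\setminus K}=E^{-1}_Kv,\qquad
D^a_{[K]}v_{[K]}=E^a_Kv-E^{a-1}_Kv.\label{eq:games}
\end{gather}

\begin{lemma}
\label{lem:exp}
For every game $v$ on $N$, every nonempty $P\subseteq N$ and $a\in\{0,1\}$,
\begin{equation}
\label{eq:exp}
D^a_Pv=D^a_{[P]}v_{[P]}-\sum_{\emptyset\neq K\subsetneq P}
D^a_{P\setminus K}E^{a-1}_Kv.
\end{equation}
\end{lemma}
\begin{proof}
Expand the product:
\[
E^a_Pv=\prod_{i\in P}\big(D^a_i+E^{a-1}_i\big)\,v
=\sum_{K\subseteq P}D^a_{P\setminus K}E^{a-1}_Kv.
\]
The term $K=\emptyset$ is $D^a_Pv$. The term $K=P$ is $E^{a-1}_Pv$, and moving
it to the left side gives $D^a_{[P]}v_{[P]}$ there, by (\ref{eq:games}).
\end{proof}

\section{The interaction index}
\label{sec:int}
An \emph{index} $I$ assigns a real number $I^v_{S,T}$ to every game $v$, on any
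finite set $N$, and every $(S,T)\in\Q(N)$ other than $(\emptyset,\emptyset)$.
It is not assumed to be linear or symmetric. The initial formulas of
\cite{grla05} are the two Shapley values and the index of a mixed pair:
\begin{align}
I^v_{i,\emptyset}&=\sum_{K\subseteq N\setminus i}\frac{(n-k-1)!\,k!}{n!}\,
\Delta_{i,\emptyset}v(K,N\setminus(K\cup i)),\label{eq:init1}\\
I^v_{\emptyset,j}&=\sum_{K\subseteq N\setminus j}\frac{(n-k-1)!\,k!}{n!}\,
\Delta_{\emptyset,j}v(K,N\setminus K),\label{eq:init2}\\
I^v_{i,j}&=\sum_{K\subseteq N\setminus\{i,j\}}\frac{(n-k-2)!\,k!}{(n-1)!}\,
\Delta_{i,j}v(K,N\setminus(K\cup i)).\label{eq:init3}
\end{align}
Larger groups are governed by the following axiom.
\begin{quote}
\textbf{Recursivity (R):} for every game $v$ on $N$ and every $(S,T)\in\Q(N)$,
\begin{align}
I^v_{S,T}&=I^{v_{[S]}}_{[S],T}-\sum_{\emptyset\neq K\subsetneq S}
I^{v_0^{N\setminus K}}_{S\setminus K,T}
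&&\text{if } S\neq\emptyset,\label{eq:rec+}\\
I^v_{S,T}&=I^{v_{[T]}}_{S,[T]}-\sum_{\emptyset\neq K\subsetneq T}
I^{v_-^{N\setminus K}}_{S,T\setminus K}
&&\text{if } T\neq\emptyset.\label{eq:rec-}
\end{align}
\end{quote}

\begin{theorem}[{\cite[Theorem 4]{grla05}}]
\label{th:main}
Let $I$ be an index satisfying (\ref{eq:init1})--(\ref{eq:init3}). Then
\textbf{(R)} holds if and only if, for every game $v$ and every
$(S,T)\neq(\emptyset,\emptyset)$,
\begin{equation}
\label{eq:int}
I^v_{S,T}=\sum_{K\subseteq N\setminus(S\cup T)}
\frac{(n-s-t-k)!\,k!}{(n-s-t+1)!}\,\Delta_{S,T}v(K,N\setminus(K\cup S)).
\end{equation}
\end{theorem}
\begin{proof}
Call $J^v_{S,T}$ the right side of (\ref{eq:int}), and let
$R:=N\setminus(S\cup T)$ be the set of outside players. By (\ref{eq:der}),
\begin{equation}
\label{eq:J}
J^v_{S,T}=M_RD^1_SD^0_Tv,\qquad\text{where}\quad
M_Rw:=\sum_{K\subseteq R}\frac{(r-k)!\,k!}{(r+1)!}\,w(K,R\setminus K).
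\end{equation}

\emph{If.} We show that $J$ satisfies \textbf{(R)}. Merging or removing members
of $S$, or of $T$, does not change the outside players. Hence every term of
(\ref{eq:rec+}) and (\ref{eq:rec-}), written for $J$, has the form
(\ref{eq:J}) with the same linear map $M_R$. In view of (\ref{eq:games}),
applying $M_RD^0_T$ to (\ref{eq:exp}) with $(P,a)=(S,1)$ gives
(\ref{eq:rec+}) term by term, and applying $M_RD^1_S$ to (\ref{eq:exp}) with
$(P,a)=(T,0)$ gives (\ref{eq:rec-}).

\emph{Only if.} Let $I$ satisfy \textbf{(R)}. We prove $I^v_{S,T}=J^v_{S,T}$,
for all games at once, by induction on $s+t$. For $s,t\leq1$ this is
(\ref{eq:init1})--(\ref{eq:init3}). Otherwise, use (\ref{eq:rec+}) if $s\geq2$,
and (\ref{eq:rec-}) if $t\geq2$. This formula holds for both $I$ and $J$, and
its right side involves only nonempty pairs of smaller total size, on which
$I$ and $J$ agree.
\end{proof}

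\begin{remark}
\label{rem:norm}
The game $v_-^{N\setminus K}$ need not vanish at $(\emptyset,\emptyset)$, even
if $v$ does. This is why we allowed arbitrary functions as games. One may
instead keep the condition $v(\emptyset,\emptyset)=0$ throughout, and subtract
the constant $v(\emptyset,K)$ from $v_-^{N\setminus K}$ in (\ref{eq:rec-}). The
proof is unchanged, because $D^0_{T\setminus K}$ annihilates constants when
$K\subsetneq T$.
\end{remark}

\begin{remark}
The values of the weights were never used. The theorem and its proof remain
valid when the $M_R$ are arbitrary linear forms, one for each set $R$, provided
that the initial formulas are changed accordingly. For instance, the weights
$2^{-r}$ give an index of the Banzhaf type.
\end{remark}

\section{M\"obius transform and interaction}
\label{sec:mob}
Order $\Q(N)$ by comparing levels, so that $(A,A')\sqsubseteq(B,B')$ means
$A\subseteq B$ and $A'\supseteq B'$. The \emph{M\"obius transform} of $v$ is the
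unique function $m$ such that $v(x)=\sum_{y\sqsubseteq x}m(y)$ for all $x$. The
\emph{M\"obius function} $\mu$ is the matrix of the map $v\mapsto m$, that is,
$m(y)=\sum_x\mu(x,y)v(x)$ (see Rota \cite{rot64}).

We complete our notation by $D_i^{-1}:=E_i^{-1}$, where the superscript is a
level and not an inverse. Then $E_i^a=\sum_{b\leq a}D_i^b$ for all three levels
$a$.

\begin{theorem}[{\cite[Theorem 2]{grla05}}]
For all $(A,A'),(B,B')\in\Q(N)$,
\[
\mu((A,A'),(B,B'))=\begin{cases}
(-1)^{|B\setminus A|+|A'\setminus B'|}, & \text{if }(A,A')\sqsubseteq(B,B')
\text{ and }A'\cap B=\emptyset,\\
0, & \text{otherwise.}
\end{cases}
\]
\end{theorem}
\begin{proof}
Since $v(x)=\prod_iE_i^{x_i}v=\sum_{y\sqsubseteq x}\prod_iD_i^{y_i}v$, we have
\begin{equation}
\label{eq:mob}
m(y)=\prod_{i\in N}D_i^{y_i}\,v.
\end{equation}
In this product, the coefficient of $v(x)$ is $(-1)^{\sum_i(y_i-x_i)}$ if
$y-x\in\{0,1\}^N$, and $0$ otherwise. For $x=(A,A')$ and $y=(B,B')$, the
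condition says that $x\sqsubseteq y$ and $A'\cap B=\emptyset$, and the exponent
is then $|B\setminus A|+|A'\setminus B'|$.
\end{proof}

This argument is Rota's product rule \cite{rot64}, on which \cite{grla05} also
relies. Its form (\ref{eq:mob}) combines well with Owen's integral for the
Shapley weights \cite{owe72}, a device applied to classical interaction in
\cite{grmaro00}.

\begin{proposition}[{\cite[Proposition 5]{grla05}}]
The index (\ref{eq:int}) satisfies
\[
I^v_{S,T}=\sum_{(S',T')\in[(S,N\setminus(S\cup T)),\,(N\setminus T,\emptyset)]}
\frac{m(S',T')}{n-s-t-|T'|+1}.
\]
\end{proposition}
\begin{proof}
From $\int_0^1p^k(1-p)^{r-k}\,dp=(r-k)!\,k!/(r+1)!$ we get
\[
M_R=\int_0^1\prod_{i\in R}\big(pE_i^1+(1-p)E_i^{-1}\big)\,dp
=\int_0^1\prod_{i\in R}\big(D_i^{-1}+pD_i^0+pD_i^1\big)\,dp.
\]
Insert this in (\ref{eq:J}) and expand. By (\ref{eq:mob}), we obtain one term
$m(y)$ for each $y=(S',T')$ equal to $1$ on $S$, equal to $0$ on $T$, and
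arbitrary on $R$. These $y$ form the stated interval, and the coefficient of
$m(y)$ is $\int_0^1p^{r-|T'|}\,dp=1/(r-|T'|+1)$.
\end{proof}

\end{document}
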